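\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=2cm]{geometry}

\DeclareMathOperator{\ord}{ord}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[The Davenport constant of metacyclic groups]{The Davenport constant of metacyclic groups\\ of nilpotent and Frobenius type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20D60 (primary) and 11B75, 11P70 (secondary)}
\keywords{Zero-sum problem, Davenport constant, metacyclic group, inverse zero-sum}

\begin{document}

\begin{abstract}
Let $d(G)$ be the greatest length of a product-one free sequence in a finite group $G$, and let $d^*(G)$ be the best lower bound for it that comes from a subnormal series with cyclic factors. Olson proved that $d(G)=d^*(G)$ for abelian groups of rank two. We extend this to all nilpotent metacyclic groups with commutator subgroup of odd order, and to all groups $C_n\rtimes_sC_m$ in which $C_m$ acts through a fixed-point-free quotient. This determines the Davenport constant of every metacyclic $p$-group with $p$ odd. In the non-split case the rank two formula fails, and we also describe the extremal sequences. A metacyclic group of order $64$ shows that $d(G)>d^*(G)$ is possible.
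\end{abstract}

\maketitle

\section{Introduction}

A sequence in a finite group $G$ is {\em product-one free} if no non-empty subsequence can be ordered so as to have product $1$. A basic {\em Zero-sum Problem} is to find the greatest length $d(G)$ of such a sequence. The number $D(G)=d(G)+1$ is the {\em Davenport constant} of $G$, and the corresponding {\em inverse problem} asks for all product-one free sequences of length $d(G)$.

Among non-abelian groups, much of the work on these questions concerns {\em metacyclic} groups. These are the groups that have a {\em kernel}, by which we mean a cyclic normal subgroup with cyclic quotient. The split ones are
$$C_n\rtimes_sC_m=\langle x,y\mid x^m=y^n=1,\ yx=xy^s\rangle .$$
The known values of $d(G)$ include the following:
\begin{itemize}
\item $d(C_m\times C_n)=m+n-2$ if $m\mid n$ (J. Olson, \cite{Ols});
\item $d(C_n\rtimes_sC_m)=m+n-2$ if $m\mid n$ (D. Han and H. Zhang, \cite{HaZh});
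\item $d(C_n\rtimes_sC_m)=m+n-2$ if $\ord_n(s)=m$ (J. Bass \cite{Bas} for $n$ prime, Wang and Zhao for Frobenius groups, and M. Brescia \cite{Bre} in general; see \cite{Bre} for the history and for some non-faithful and non-split cases);
\item $d(G)=\exp(G)+|G|/\exp(G)-2$ if $G$ is a split metacyclic $p$-group, and for certain direct products of these (M. Brescia and E. Mazumdar, \cite{BrMa}).
\end{itemize}
For the groups considered by Bass, the inverse problem was solved by F. E. Brochero Mart\'inez and S. Ribas \cite{BMR}.

Each value in this list is $|N|+|G/N|-2$ for a suitable kernel $N$. This pattern does not persist, because longer series can do better. If $H\trianglelefteq G$, then a product-one free sequence in $H$, together with a lift of one in $G/H$, is product-one free. Hence
\begin{equation}\label{lower}
d(G)\ge d(H)+d(G/H).
\end{equation}
For solvable $G$ it follows that
$$d(G)\ge d^*(G):=\max\sum_{i=1}^r\bigl(|G_i/G_{i-1}|-1\bigr),$$
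where the maximum is over all series $1=G_0\trianglelefteq G_1\trianglelefteq\dots\trianglelefteq G_r=G$ with cyclic factors. We show that this bound is exact for two opposite kinds of metacyclic groups.

\begin{theorem}\label{main}
We have $d(G)=d^*(G)$ in each of the following cases:
\begin{enumerate}[(i)]
\item $G$ is a nilpotent metacyclic group whose commutator subgroup $G'$ has odd order;
\item $G=C_n\rtimes_sC_m$, where $s$ has the same order $k\ge2$ modulo $n$ and modulo every prime divisor of $n$.
\end{enumerate}
In case (ii),
\begin{equation}\label{formula}
d(G)=\max_{b\,\mid\, m/k}\Bigl(\operatorname{lcm}(n,b)+\gcd(n,b)+\frac mb-3\Bigr).
\end{equation}
\end{theorem}

Case (i) includes all abelian groups of rank two. In case (ii), $m$ is an arbitrary multiple of $k$, so every non-abelian group $C_q\rtimes_sC_m$ with $q$ prime is included. As an example, $d(C_{15}\rtimes_{-1}C_{18})=47$, and $47$ is not of the form $j+270/j-2$ with $j\mid270$.

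For $p$-groups with $p$ odd, the theorem settles the non-split case left open in \cite{BrMa}, and its proof also solves the inverse problem there.

\begin{corollary}\label{pgroups}
Let $p$ be an odd prime and let $G$ be a non-split metacyclic $p$-group of exponent $e$ and order $ef$. Write $G/G'\simeq C_{n_1}\times C_{n_2}$ with $n_1\mid n_2$, and $f=n_1^uv$ with $1\le v<n_1$. Then
$$d(G)=e+u(n_1-1)+v-2<e+f-2 .$$
For a sequence $S$ in $G$ with $d(G)$ terms, the following are equivalent:
\begin{enumerate}[(i)]
\item $S$ is product-one free;
\item there is a series $G=H_0\vartriangleright\dots\vartriangleright H_r$ with cyclic factors and $H_r$ abelian, such that the terms of $S$ in $H_r$ form a product-one free sequence and, for each $i$, exactly $|H_{i-1}/H_i|-1$ terms lie in $H_{i-1}\setminus H_i$, all in one coset that generates $H_{i-1}/H_i$.
\end{enumerate}
\end{corollary}

The terms in $H_r$ form an extremal sequence in an abelian group of rank at most two, and those are known \cite{GGG,Rei,Sch}. We do not determine $d(G)$ for all metacyclic groups. The equality $d(G)=d^*(G)$ may hold for all of them with $|G'|$ odd, but it needs some hypothesis.

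\begin{proposition}\label{sixtyfour}
The metacyclic group $G=\langle x,y\mid y^8=1,\ x^8=y^4,\ yx=xy^{-1}\rangle$ of order $64$ satisfies $d(G)>d^*(G)$.
\end{proposition}

In both parts of Theorem \ref{main} we show that a long product-one free sequence lies almost entirely in a proper normal subgroup. Otherwise we can select a subsequence with product in $G'$ and then reach $1$ by reordering it. Several ingredients come from earlier work. Lemma \ref{primitive} refines Olson's induction through quotients $C_p^2$, as used in \cite{HaZh,BrMa}. Enlarging a set of products by multiplying on either side, as in Lemma \ref{full}, is a device used by D. J. Grynkiewicz \cite{Gry}. Section \ref{abelian} is related to the work on additive bases in \cite{GLQW}, where the hypotheses are different. Section \ref{frobenius} uses the cyclic shifts of \cite{Bas}, an exchange argument from \cite{BMR}, and the insertion of blocks from \cite[Lemma 2.10]{Bre} and \cite[Lemma 2.8]{Qu}. Its estimate for sums of orbits appears in \cite{BrMa} for $n$ prime.

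\section{Notation}

Sequences may have repeated terms, and subsequences are {\em disjoint} if they use different positions. Abelian groups are written additively when convenient. For a sequence $S$ and a subgroup $H$:
\begin{itemize}
\item $|S|$ is the length of $S$, and $\pi(S)$ is the product of its terms in the given order;
\item $S\cap H$ is the subsequence of terms in $H$, and $H$ {\em misses} the other terms;
\item in an abelian group, $\Sigma(S)$ is the set of sums of subsequences of $S$, including the empty sum;
\item a subset $X$ of an abelian group is {\em aperiodic} if its stabilizer $\{g\mid g+X=X\}$ is trivial;
\item a sequence in an abelian group $A$ is {\em ample} if every subgroup $B$ misses at least $|A/B|-1$ terms;
\item an element $g\in G$ is {\em primitive} if $G/\langle g\rangle G'$ is cyclic.
\end{itemize}
We write $g^h=h^{-1}gh$, and $G^j$ for the subgroup generated by the $j$-th powers. The number of distinct primes dividing $j$ is $\omega(j)$.

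\section{Auxiliary results}

We begin with the classical results that we need. The first two can be found in \cite[Chapter 5]{GHK}.

\begin{theorem}\label{olson}
\begin{enumerate}[(a)]
\item (Olson) If $n_1\mid n_2$, then $d(C_{n_1}\times C_{n_2})=n_1+n_2-2$.
\item (Olson) For $p$ prime, any $3p-2$ terms in $C_p^2$ contain a non-empty zero-sum subsequence of length at most $p$.
\item A product-one free sequence of length $k-1$ in $C_k$ consists of copies of one generator.
\end{enumerate}
\end{theorem}

\begin{theorem}[Kneser]
Let $X_1,\dots,X_r$ be non-empty subsets of a finite abelian group, and let $H$ be the stabilizer of $X=X_1+\dots+X_r$. Then
$$\frac{|X|}{|H|}\ge1+\sum_{i=1}^r\Bigl(\frac{|X_i+H|}{|H|}-1\Bigr).$$
\end{theorem}

Note that if $X$ is aperiodic, then so is the sum of any subfamily of the $X_i$. Applying the theorem to the sets $\{0,g\}$, we get:

\begin{corollary}\label{cover}
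If $S$ is ample in $A$, then $\Sigma(S)=A$.
\end{corollary}

The next lemma divides one sequence among several such tasks.

\begin{lemma}\label{hall}
Let $S$ be a sequence in a product $A_1\times\dots\times A_r$ of finite abelian groups. Suppose that every subgroup $B_1\times\dots\times B_r$ misses at least $\sum_i(|A_i/B_i|-1)$ terms. Then $S$ has disjoint subsequences $S_1,\dots,S_r$ such that the $i$-th coordinates of $S_i$ are non-zero and form an ample sequence in $A_i$.
\end{lemma}

\begin{proof}
Join each non-trivial character of each $A_i$ to the terms whose $i$-th coordinate is outside its kernel. Given a set of characters, let $B_i$ be the common kernel of those that belong to $A_i$. The set has at most $\sum_i(|A_i/B_i|-1)$ elements, and its neighbours are the terms outside $\prod_i B_i$. By Hall's marriage theorem, the characters can be matched to distinct terms. Let $S_i$ consist of the terms matched to characters of $A_i$. It is ample, since $|A_i/B|-1$ non-trivial characters are trivial on a given subgroup $B$.
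\end{proof}

For the rest of this section, $G$ is a nilpotent metacyclic group with $|G'|$ odd. Its subgroups have the same properties. We write
$$e=\exp(G),\qquad f=|G|/e,\qquad G/G'\simeq C_{n_1}\times C_{n_2}\quad(n_1\mid n_2).$$
Each Sylow subgroup $P$ is abelian, or has odd order and cyclic commutator subgroup. So $P$ is a regular $p$-group, and for each power $j$ of $p$ the following hold \cite[III.10]{Hup}: $P^j$ is the set of $j$-th powers; the solutions of $g^j=1$ form a subgroup of order $|P:P^j|$; and $g^j=h^j$ implies $(gh^{-1})^j=1$.

\begin{lemma}\label{structure}
\begin{enumerate}[(a)]
\item We have $n_1\mid f\mid e$, and $G^f$ is cyclic of order $e/f$. If $p\mid f$, then $G/G^p\simeq C_p^2$, and $G^p$ has exponent $e/p$. An element is primitive if and only if it lies outside $G^p$ for every prime $p\mid f$.
\item Let $p\mid f$, let $P$ be the Sylow $p$-subgroup, and let $g,h$ generate $G$ modulo $G^p$. Then $\langle[g,h]\rangle\supseteq P'$, and every element of $gP'$ is a conjugate of $g$ by a power of $h$.
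\item $|G'|\le f$.
\item If $G$ has no kernel of order $e$ or $f$, then $e\ge3n_2$, $f\ge3n_1$ and $e\ge9f$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a)--(c) we may assume that $G=P$ is a $p$-group.

(a) Each subgroup $H$ is metacyclic, so $H'\le H^p$. Thus $H^p$ is its Frattini subgroup, and $H/H^p\simeq C_p^2$ unless $H$ is cyclic. The successive indices in $P\ge P^p\ge P^{p^2}\ge\cdots$ are therefore $p^2$ up to some point and $p$ afterwards. Since $|P|=ef$, the change occurs at $P^f$. The assertions follow.

(b) We may assume $P'\ne1$, so $p$ is odd. The cyclic group $P'$ is the normal closure of $c=[g,h]$, so $P'=\langle c\rangle$. Write $c^h=c^u$, where $u\equiv1\pmod p$. Then $g^{h^i}=gc^{1+u+\dots+u^{i-1}}$. This exponent has the same $p$-adic valuation as $i$, so there are $|P'|$ distinct conjugates.

(c) Let $P$ be non-cyclic and let $g$ have order $e$. By (b), $|P'|=|P:C_P(g)|\le f$.

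(d) First consider a non-trivial $p$-group $P$. If $n_2=e$, take $M\trianglelefteq P$ with $P/M\simeq C_e$. It has a complement, so it does not contain all of the at most $p^2$ solutions of $g^p=1$. Hence $|M:M^p|\le p$, and $M$ is a kernel of order $f$. If $n_1=f$, then $|P:P'P^f|=f^2=|P:P^f|$, so $P'\le P^f=\langle g^f\rangle$ for any $g$ of order $e$. Then $\langle g\rangle$ is a kernel of order $e$.

Now let $G$ be as in (d). For some prime $p$, the Sylow $p$-subgroup has no kernel whose order is the $p$-part of $f$. For some prime $q$, possibly equal to $p$, the Sylow $q$-subgroup has no kernel whose order is the $q$-part of $e$. These subgroups are non-abelian, so $p,q\ge3$. By the previous paragraph, $n_2\le e/p$ and $n_1\le f/q$. Finally, the order of any kernel of $G$ is a multiple of $pf$ and a divisor of $e/q$.
\end{proof}

We next show that most terms of a long product-one free sequence are primitive.

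\begin{lemma}\label{primitive}
We have $d(G)\le e+f-2$. A product-one free sequence $S$ with $|S|\ge e-1$ has at least $e-2f$ primitive terms.
\end{lemma}

\begin{proof}
Let $S$ be any product-one free sequence, let $p_1<\dots<p_r$ be some of the primes dividing $f$, where $r\ge0$, and put $q_i=p_1\cdots p_i$. Let $\nu$ be the number of terms in $\bigcup_iG^{p_i}$. We prove by induction on $f$ that
\begin{equation}\label{nu}
|S|+\nu\le e+f-2+3\sum_{i=1}^{r-1}(q_i-1).
\end{equation}
If $f=1$, then $G$ is cyclic and $r=0$, so this is clear. If $f>1$, we may assume $r\ge1$, since the case $r=1$ implies the case $r=0$. Put $p=p_1$.

We extract disjoint subsequences with product in $G^p$. First take the $\nu_1$ terms in $G^p$, one at a time. Assign each of the other $\nu-\nu_1$ terms counted by $\nu$ to one subgroup $G^{p_i}$, $i\ge2$, that contains it. From each of these $r-1$ classes, extract subsequences of length at most $p$ until at most $3p-3$ terms remain, using Theorem \ref{olson}(b). Their products lie in $G^p\cap G^{p_i}=(G^p)^{p_i}$. Do the same with all the unused terms together, and extract one last subsequence if at least $2p-1$ terms still remain.

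The products form a product-one free sequence $S'$ in $G^p$. If $\nu'$ of them lie in $\bigcup_{i\ge2}(G^p)^{p_i}$, then
$$p|S'|\ge p\nu_1+(|S|-\nu_1)-(2p-2),\qquad p\nu'\ge\nu-\nu_1-3(p-1)(r-1).$$
Hence $|S|+\nu\le p(|S'|+\nu')+2p-2+3(p-1)(r-1)$. By induction, $p(|S'|+\nu')\le e+f-2p+3\sum_{i=2}^{r-1}(q_i-p)$, and \eqref{nu} follows.

The case $r=0$ is the first assertion. For the second, use all primes dividing $f$. Since $p_2\ge3$ and $p_i\ge5$ for $i\ge3$, induction on $r$ gives $3\sum_{i<r}q_i\le q_r\le f$. Thus $\nu\le2f-1$.
\end{proof}

\begin{lemma}\label{full}
Let $T$ be a sequence that generates $G$ modulo $G'$ and has at least $3|G'|$ primitive terms. Then the products of all the terms of $T$, in all orders, fill a coset of $G'$.
\end{lemma}

\begin{proof}
Reserve at most $2\omega(|G'|)\le|G'|$ terms that generate $G/G^p$ for every prime $p$ dividing $|G'|$. The unreserved primitive terms form a pool of at least $2|G'|$ terms. Starting from $X=\{1\}$, replace $X$ by
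$$Xgh\cup Xhg\qquad\text{or}\qquad Xh\cup hX,$$
using up terms $g,h$ or $h$ from the pool, whenever this increases $|X|$. When no such move exists, we say that the process {\em stalls}. We then multiply $X$ by the next reserved term and continue. We stop at a stall with no reserved term left. At all times $X$ lies in one coset of $G'$, so there are fewer than $|G'|$ moves and the pool never empties.

Suppose that the final set satisfies $XP'\ne X$ for some Sylow $p$-subgroup $P$. Each step preserves invariance under $P'$, so $XP'\neq X$ throughout. At the first stall, $X$ is invariant under the commutator of any two terms of the pool. By Lemma \ref{structure}(b), the images of these terms in $G/G^p\simeq C_p^2$ are pairwise dependent. They are non-zero, so they span a subgroup $M/G^p$ of order $p$.

At every stall, $X^h=X$ for some $h\in M\setminus G^p$. If $X$ were outside $M$, Lemma \ref{structure}(b) would give $XP'=X$. So $X\subseteq M$ at every stall. Between consecutive stalls we use one reserved term and some terms of $M$. Hence all reserved terms lie in $M$, a contradiction.

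Thus the final set $X$ is a coset of $G'$, and it remains to multiply it by the unused terms.
\end{proof}

\section{Sequences in $C_{n_1}\times C_{n_2}$}\label{abelian}

To apply Lemma \ref{full}, we need a zero-sum subsequence that generates $G/G'$. In this section $A=C_{n_1}\times C_{n_2}$, where $n_1\mid n_2$. For $r\mid n_2$, a sequence is {\em $r$-spread} if every proper subgroup $B$ with $A/B$ cyclic of order dividing $r$ misses at least $|A/B|$ terms. We say {\em spread} for $n_2$-spread. We start with cyclic groups.

\begin{lemma}\label{cyclic}
If $S$ is spread in a cyclic group $C$, then every element of $C$ is the sum of a subsequence that generates $C$. (The empty subsequence is allowed when $C=0$.)
\end{lemma}

\begin{proof}
Assume $C\ne0$. Let $B$ be a minimal subgroup containing at least $|B|$ non-zero terms, and let $U$ consist of $b=|B|$ of them. The terms outside $B$ are spread in $C/B$. By induction on $|C|$, it suffices to prove the conclusion for $U$ and $B$.

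A proper subgroup $B'<B$ contains at most $|B'|-1$ terms of $U$, so $U$ generates $B$. Remove a shortest generating subsequence, of length $w\le\omega(b)$, and call the rest $U'$. We show that $\Sigma(U')=B$. Suppose that its stabilizer $B'$ has index $j>1$ in $B$. By Kneser's theorem, $B'$ misses at most $j-2$ terms of $U'$.

If $B'\ne0$, then $w\le(|B'|-1)+(j-1)\le(|B'|-1)(j-1)+1$. So $B'$ misses at least $b-w-|B'|+1\ge j-1$ terms, a contradiction. Hence $B'=0$, and then $w\ge2$.

Now no term generates $B$, so each set $\{g,-g\}$ accounts for at most $b/2-1$ terms. Since $b\ge2\cdot3^{w-1}\ge6w-8$, we have $|U'|-2(w-2)\ge b/2$. We can therefore choose $w-1$ disjoint pairs $(g,h)$ in $U'$ with $h\ne\pm g$. Each pair has four distinct subsums. Kneser's theorem gives $|\Sigma(U')|\ge1+(b-w)+(w-1)=b$, a contradiction.
\end{proof}

\begin{lemma}\label{tight}
Let $V$ be $r$-spread, and suppose that deleting any primitive term destroys this property. Then either $V$ has at most $r$ primitive terms, or there is a subgroup $B$ with $A/B\simeq C_r$ that misses exactly $r$ terms and contains at most $r$ primitive terms.
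\end{lemma}

\begin{proof}
Among the subgroups $B$ in the definition of $r$-spread, call $B$ {\em tight} if it misses exactly $|A/B|$ terms. Each primitive term is missed by a tight subgroup. If there is at most one minimal tight subgroup, there are at most $r$ primitive terms.

Otherwise let $B,B'$ be two minimal tight subgroups, of indices $j\ge j'$. Their intersection misses at most $j+j'$ terms. If $A/(B\cap B')$ were cyclic, its order would be $\operatorname{lcm}(j,j')$, with $j'\nmid j$. This order divides $r$ and exceeds $j+j'$, which is impossible. So $B\cap B'$ contains no primitive element, and $B$ contains at most $j'$ primitive terms. If $j<r$, then $j+j'\le r$ and the first alternative holds. If $j=r$, the second one holds.
\end{proof}

\begin{lemma}\label{line}
A sequence $U$ of at least $n_2+2n_1$ primitive elements has a term $h$ such that the subsums of the other terms contain a coset of $\langle h\rangle$.
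\end{lemma}

\begin{proof}
We use induction on $|A|$. If $U$ is not $n_1$-spread, then some proper subgroup $B\simeq C_{m_1}\times C_{m_2}$, with $m_1\mid m_2$ and $A/B\simeq C_j$, misses at most $j-1$ terms. We have $n_1\ge m_1$, and $n_1+n_2\ge m_1+m_2+j-1$ by \eqref{lower}. So $B$ contains at least $m_2+2m_1$ terms. They are primitive in $B$, and induction applies.

Otherwise take a minimal $n_1$-spread subsequence $V$. By Lemma \ref{tight}, $|V|\le2n_1$. For primitive $h$, the group $A/\langle h\rangle$ has a quotient $C_{n_1}$, so $\Sigma(V)$ meets at least $n_1$ cosets of $\langle h\rangle$ by Corollary \ref{cover}. Adjoin $n_2$ further terms $h$ to $V$, one at a time. If the conclusion fails, each of them creates a new subsum in every coset of $\langle h\rangle$ already met. This gives more than $n_1n_2$ subsums, a contradiction.
\end{proof}

\begin{proposition}\label{generating}
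A spread sequence $S$ in $A$ with at least $2n_2+3n_1$ primitive terms has a zero-sum subsequence that generates $A$.
\end{proposition}

\begin{proof}
It suffices to find a primitive term $h$ and subsequences $U,V$, all disjoint, such that $\Sigma(U)$ contains a coset $z+\langle h\rangle$ and $V$ is spread in $A/\langle h\rangle$. Indeed, Lemma \ref{cyclic} then gives a subsequence of $V$ that generates $A/\langle h\rangle$ and has sum in $-z+\langle h\rangle$. We adjoin $h$ and complete the sum to $0$ with terms of $U$.

Suppose first that a subgroup $B$ with $A/B\simeq C_{n_2}$ contains $n_1$ primitive terms. Primitive elements have order at least $n_1=|B|$, so each of these generates $B$. Let $h$ be one of them, let $U$ consist of the other $n_1-1$, and let $V$ consist of the terms outside $B$.

Otherwise delete primitive terms from $S$ as long as it remains spread, and call the result $V$. By Lemma \ref{tight}, $V$ has at most $n_2+n_1$ primitive terms. So at least $n_2+2n_1$ were deleted, and Lemma \ref{line} provides $h$ and $U$ among them.
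\end{proof}

\section{Sequences in $C_n\rtimes_sC_m$}\label{frobenius}

In this section $G$ and $k$ are as in Theorem \ref{main}(ii). We also allow $n=1$, with $k\ge2$ any divisor of $m$. Put
$$N=\langle y\rangle,\qquad Z=\langle x^k\rangle,\qquad K=N\times Z,\qquad Q=G/K\simeq C_k .$$
We write $N$ and $Z$ additively. The subgroup $Z$ is central and $Q$ acts on $N$. For $a\in N$ and $1\ne u\in Q$, the element $a^u-a$ generates $\langle a\rangle$. In particular, $Q$ acts freely on $N\setminus\{0\}$. Every divisor of $n$ is odd and congruent to $1$ modulo $k$, so every divisor other than $1$ is at least $k+1$. A {\em reflection} is an element whose image in $Q$ has order $2$. It acts on $N$ as $-1$.

A {\em box} is a subgroup $H=L\times B$ with $L\le N$ and $B\le Z$. It is normal, and $G/H$ is a group of the same kind, with the same $k$. We call $H$ {\em saturated} by $S$ if, for all $h\in H$ and $g\in G\setminus K$, there are disjoint, possibly empty, subsequences $U_1,U_2$ of $S\cap H$ with $h=\pi(U_1)\pi(U_2)^g$. Our aim is the following.

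\begin{proposition}\label{alternative}
Let $S$ be a sequence of at least $n+m-1$ non-identity elements of $G$. Then either $S$ saturates a non-trivial box, or $S$ has a product-one subsequence with a term outside $K$.
\end{proposition}

We first cut $S$ into blocks. Take a longest subsequence $S'$ with product in $K$. At most $k-1$ terms are left over. Put $\varepsilon=0$ if exactly $k-1$ are left over or if $k=2$, and $\varepsilon=1$ otherwise. Then
\begin{equation}\label{total}
|S'|\ge n+\varepsilon+k(|Z|-1).
\end{equation}
If $\varepsilon=0$, all terms outside $K$ lie in a single coset $u$ that generates $Q$. This is clear for $k=2$. For $k>2$ it holds for the leftover terms by Theorem \ref{olson}(c), and a term of $S'$ in $u^i$ with $2\le i<k$ could be exchanged for $i$ leftover terms.

Partition $S'$ into {\em blocks}, that is, minimal subsequences with product in $K$, and fix an order on each. For a block $T$ write $\pi(T)=(a(T),c(T))\in N\times Z$. Call $T$ {\em central} if $a(T)=0$. We make two adjustments.
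\begin{itemize}
\item If $k=2$, we begin by forming as many blocks of two commuting reflections as possible. These are central. The reflections in non-central blocks are then pairwise non-commuting.
\item If $k>2$ and two blocks $T,T'$ are pairs of reflections with $a(T)=\pm a(T')\ne0$, we merge them into one central block of length $4\le k$, reversing one of them if necessary. We repeat this as long as possible. The non-central pairs of reflections then have values $a(T)$ that are distinct up to sign.
\end{itemize}
Every block has length at most $k$, and every non-central block is minimal. A block of length at least $2$ has no term in $K$. We write $\ell(W)$ for the total length of a family $W$ of blocks.

For a non-central block $T=(g_1,\dots,g_l)$, the set $\Omega(T)=\{g_1\cdots g_iK\mid0\le i<l\}\subseteq Q$ has $l$ elements, by minimality. The cyclic shifts of $T$ have the $l$ distinct $N$-components $a(T)^{\Omega(T)}$. Inserting a block after an initial segment $w$ of another block $R$ conjugates its contribution by $\pi(w)^{-1}$. So, for non-central $R$, by shifting the blocks of a non-central family $W$ and inserting them into $R$, we obtain all the $N$-components in
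\begin{equation}\label{insert}
a(R)+\sum_{T\in W}a(T)^{\Theta(T)},\qquad\text{where }\ \Theta(T)=\Omega(T)\Omega(R)^{-1}.
\end{equation}
The $Z$-component does not depend on the order. The following lemma shows that each term accounts for about one new product.

\begin{lemma}\label{growth}
Let $k>2$ and $0\ne L\le N$. Let $R$ be a non-central block with $|R|\ge2$, and let $W$ be a family of other blocks $T$ with $|T|\le|R|$ and $0\ne a(T)\in L$. Suppose that each subgroup $0<L'<L$ misses at least $|L/L'|$ of these $a(T)$.
\begin{enumerate}[(a)]
\item If $\ell(W)\ge|L|$, then $\sum_{T\in W}a(T)^{\Theta(T)}=L$.
\item If $a(R)\in L$ and $\ell(W)+|R|\ge|L|+\varepsilon$, then each element of $L$ is the $N$-component of a product of all the terms of $R$ and $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we exhibit a sumset $X\subseteq L$ of the required values. For all $T\in W$, with at most one exception, $a(T)^{\Theta(T)}$ will be a summand. This set contains two elements whose difference generates $\langle a(T)\rangle$. If $X$ has a non-trivial stabilizer, then Corollary \ref{cover}, applied modulo the stabilizer, gives $X=L$. So we may assume that $X$ is aperiodic, and it suffices to show that $|X|\ge|L|$.

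Let $Q_0=\langle\Omega(R)\rangle$. Call $T\in W\cup\{R\}$ {\em closed} if $\Theta(T)Q_0=\Theta(T)$, and {\em open} otherwise. If $T$ is open, then $\Omega(R)$ meets at least two cosets of the stabilizer $E$ of $\Theta(T)$. Kneser's theorem in $Q$ gives
\begin{equation}\label{open}
|\Theta(T)|\ge|T|+|\Omega(R)E|-|E|\ge|T|+|R|/2 .
\end{equation}
For a family $F$ of closed blocks whose sumset is aperiodic, we claim that
\begin{equation}\label{closed}
\Bigl|\sum_{T\in F}a(T)^{\Theta(T)}\Bigr|\ge\ell(F),\qquad\text{with strict inequality if }\Omega(R)\ne Q_0 .
\end{equation}
We may assume $F\neq\varnothing$.

Suppose that $|Q_0|\ge3$. Each summand has size divisible by $|Q_0|$. Each partial sum is $Q_0$-invariant, so its size is $0$ or $1$, and never $-1$, modulo $|Q_0|$. By induction and Kneser's theorem, the sumset has at least $\sum_{T\in F}|\Theta(T)|$ elements. We have $|\Theta(T)|\ge|T|$, and if $\Omega(R)\ne Q_0$, then $|\Theta(T)|\ge|Q_0|>|R|\ge|T|$.

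Suppose that $|Q_0|=2$. Then $\Omega(R)=Q_0$ and $|T|\le2$. Unless $T$ is a pair of reflections, $|\Theta(T)|=2|T|\ge|T|+1$. A pair of reflections gives the set $\{\pm a(T)\}$, and these sets are distinct. A sum of one, two or three of them has at least $2$, $4$ or $7$ elements respectively. (For three, a coincidence needs a relation $a_1\pm a_2\pm a_3=0$, and there is at most one since $n$ is odd.) Grouping these sets in threes and applying Kneser's theorem completes the proof of \eqref{closed}.

Part (a) follows from \eqref{open}, \eqref{closed} and Kneser's theorem.

For (b), note that a cyclic shift of $R$ multiplies each $\Theta(T)$ by an element of $Q_0$, so it leaves the closed ones unchanged. If $\Omega(R)=Q_0$, then $R$ and all blocks of $W$ are closed. We take $X=\sum_{T\in W\cup\{R\}}a(T)^{\Theta(T)}$ and apply \eqref{closed}.

If $\Omega(R)\ne Q_0$, then $\varepsilon=1$, because $\varepsilon=0$ forces $\Omega(R)=Q$. If $W$ has at least two open blocks, let $X$ be the set \eqref{insert}. Then
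$$|X|\ge\ell(W)+1+2(|R|/2-1)=\ell(W)+|R|-1\ge|L|.$$
Otherwise, shift $R$ freely, insert the closed blocks, and put a shift of the open block $T_0\in W$, if there is one, in front. This gives
$$X=a(R)^{\Omega(R)}+a(T_0)^{\Omega(T_0)}+\sum_{T\in W\text{ closed}}a(T)^{\Theta(T)},$$
and again $|X|\ge\ell(W)+|R|-1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{alternative}]
We may assume that no block has product $1$. For $L\le N$, put
$$\phi(L)=\begin{cases}1&\text{if }L=0,\\ 2|L|-1&\text{if }k=2\text{ and }0<L<N,\\ |L|+\varepsilon&\text{otherwise.}\end{cases}$$
Then $\phi(L)-\phi(L')\ge|L/L'|-1$ whenever $L'\le L$. By \eqref{total}, there is a minimal box $L\times B$ such that the blocks with product in it have total length at least $\phi(L)+k(|B|-1)$. This box is non-trivial. We discard all other blocks. By minimality, for each proper sub-box $L'\times B'$,
\begin{equation}\label{outside}
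\ell(\text{blocks outside }L'\times B')>\phi(L)-\phi(L')+k(|B|-|B'|).
\end{equation}

We will use the following observation three times.
\begin{itemize}
\item[$(*)$] Let $L_1\le L$, let $R$ be a block with $|R|\ge2$, and let $I,J,W_1$ be disjoint families of other blocks. Suppose that $c(I)$ is ample in $B$, that $a(J)$ is ample in $L/L_1$, and that the contributions of $W_1$, inserted into $R$, cover $L_1$. Then $R$ extends to a product-one subsequence.
\end{itemize}
To see this, take $R$, $J$, $W_1$ and a subfamily of $I$ that makes the $Z$-component $0$. Putting a block $T\in J$ after the first term of $R$, instead of before it, changes the $N$-component by a generator of $\langle a(T)\rangle$. By Corollary \ref{cover} we can bring the $N$-component into $L_1$ in this way. Then $W_1$ brings it to $0$.

\medskip
\noindent{\bf Case 1: all non-central blocks have length $1$, or $k=2$ and $L\ne N$.}
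We claim that more than $|L/L'|+|B/B'|-2$ blocks lie outside each proper sub-box $L'\times B'$. If $k=2$ and $L\ne N$, this follows on dividing \eqref{outside} by $2$. In the other situation, put $\delta=\phi(L)-\phi(L')$. Let $u$ blocks have $a(T)\notin L'$, and let $v$ further blocks have $c(T)\notin B'$. By \eqref{outside}, $u\ge\delta$ and $u+kv>\delta+k(|B|-|B'|)$. So $u+v>\delta+|B|-|B'|$, which proves the claim.

If some block $R$ has length at least $2$, apply Lemma \ref{hall} to the other blocks, and then $(*)$ with $L_1=0$. Otherwise the blocks are single terms in $L\times B$. Lemma \ref{hall} gives disjoint families $I,J$ with $c(I)$ ample in $B$ and $a(J)$ ample in $L$. Given $h\in L\times B$ and $g\notin K$, we match the $Z$-component of $h$ with $J$ and part of $I$. We match its $N$-component by conjugating part of $J$ by $g$. So the box is saturated.

\medskip
In the remaining cases $L\ne0$, and a longest non-central block $R$ has $|R|\ge2$. By \eqref{outside} with $L'=L$, the $Z$-components of the blocks other than $R$ are ample in $B$. Let $V$ be a minimal family of these blocks that contains all central blocks and has $c(V)$ ample. Let $W$ consist of the blocks outside $V\cup\{R\}$.

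Call $B'\le B$ tight if it misses exactly $|B/B'|-1$ terms of $c(V)$. If two incomparable tight subgroups have indices $j,j'$, their intersection misses at most $j+j'-2<\operatorname{lcm}(j,j')-1$ terms, which is impossible. So there is a smallest tight subgroup $B_0$. By minimality of $V$, each non-central $T\in V$ has $c(T)\notin B_0$. Thus exactly $|B/B_0|-1$ blocks of $V$ lie outside $0\times B_0$. Those inside have total length at most $k(|B_0|-1)$, by minimality of the box. Hence $\ell(V)\le k(|B|-1)$, and
\begin{equation}\label{rest}
\ell(W)+|R|\ge\phi(L)=|L|+\varepsilon .
\end{equation}
Also, $c(T)\ne0$ for every $T\in V$. Note that we are done if the products of all terms of $R$ and $W$ take every $N$-component in $L$, since part of $V$ cancels their $Z$-component.

\medskip
\noindent{\bf Case 2: $k>2$.} For $L'\le L$, let $W(L')$ consist of the $T\in W$ with $a(T)\in L'$.

\smallskip
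\noindent{\bf Subcase 2.1: $\ell(W(L'))<|L'|$ for every $L'<L$.}
Let $0<L'<L$ have index $j$. Since $|L'|,j\ge k+1$, the blocks of $W\setminus W(L')$ have total length at least
$$|L|-k-|L'|+1\ge(k+1)(j-1)-k+1>k(j-1).$$
So there are at least $j$ of them, and Lemma \ref{growth}(b) applies by \eqref{rest}.

\smallskip
\noindent{\bf Subcase 2.2: $\ell(W(L_1))\ge|L_1|$ for some $L_1<L$.}
Take $L_1$ minimal. It is non-zero. The blocks in $L_1\times0$ belong to $W\cup\{R\}$ and have total length at most $\phi(L_1)-1\le|L_1|$. So we can choose $W_1\subseteq W(L_1)$, containing all of them that lie in $W$, with
$$|L_1|\le\ell(W_1)\le|L_1|+k-1 .$$
For $0<L'<L_1$ we have $\ell(W_1\setminus W(L'))>|L_1|-|L'|\ge k(|L_1/L'|-1)$. By Lemma \ref{growth}(a), the contributions of $W_1$ cover $L_1$.

By Lemma \ref{hall} and $(*)$, it remains to show the following. For $L_1\le L'\le L$ with $j=|L/L'|$, and for $B'\le B$, at least $j+|B/B'|-2$ blocks not in $W_1\cup\{R\}$ lie outside $L'\times B'$.

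For $j=1$ they are supplied by $V$. For $j>1$, let $\lambda$ be the total length of the blocks in question. We start from the length of all blocks, and subtract the bound $\phi(L')-1+k(|B'|-1)$ for those inside $L'\times B'$, the bound $|L_1|+k-1$ for $W_1$, and $k$ for $R$. Since $|L|-2|L'|\ge(k+1)(j-2)\ge k(j-2)+k-1$, this gives
$$\lambda\ge k(j-2)+1-k+(|L'|-|L_1|)+k(|B|-|B'|).$$
We need $\lambda>k(j-2)+k(|B/B'|-1)$, so it suffices to gain $k$. We do so as follows:
\begin{itemize}
\item if $L'\ne L_1$, then $|L'|-|L_1|\ge k$;
\item if $0<B'<B$, then $|B|-|B'|\ge|B/B'|$;
\item if $L'=L_1$ and $B'=B$, then $W_1$ lies inside the sub-box and need not be subtracted;
\item if $L'=L_1$ and $B'=0$, then all blocks inside the sub-box belong to $W_1\cup\{R\}$, and $\phi(L_1)-1\ge k$ need not be subtracted.
\end{itemize}

\medskip
\noindent{\bf Case 3: $k=2$ and $L=N$.} By \eqref{rest}, $W$ has at least $(n-1)/2$ blocks.

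\smallskip
\noindent{\bf Subcase 3.1: every non-zero $L'\le N$ misses at least $|N/L'|-1$ terms of $a(W)$.}
Group the blocks of length $2$ in $W\cup\{R\}$ two by two, with at most one left over. Each group consists of four reflections $x^{e_i}y^{\alpha_i}$ with distinct $\alpha_i$ modulo $n$. Its products have the $N$-components $\sum_l\alpha_l-2(\alpha_i+\alpha_j)$, where $i<j$. These take at least five values, since only complementary pairs can coincide and two such coincidences would force two $\alpha_i$ to agree. A leftover block gives $\pm a(T)$. So does a block of length $1$, placed before or after the first reflection.

Let $X$ be the sum of all these sets. If $X$ is aperiodic, Kneser's theorem gives $|X|\ge\ell(W)+|R|\ge n$. Otherwise, $X$ contains a translate of $\sum_{T\in W}\{\pm a(T)\}$, and we apply Corollary \ref{cover} modulo the stabilizer of $X$. In both cases $X=N$.

\smallskip
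\noindent{\bf Subcase 3.2: some non-zero $L_1$, of index $j_1$, misses at most $j_1-2$ terms of $a(W)$.}
Take $L_1$ minimal, and note that $j_1\ge3$. Map each block $T\ne R$ to $B\times N/L_1\times L_1$, with coordinates $c(T)$, the class of $a(T)$, and $a(T)$ if $a(T)\in L_1$ or $0$ otherwise. We check the hypothesis of Lemma \ref{hall} for $B'\times L'/L_1\times L''$. Put $j=|N/L'|$ and $i=|L_1/L''|$.

Let $i=1$. If $j=1$, the family $V$ suffices. If $j>1$, then $\phi(N)-\phi(L')=|L'|(j-2)+1\ge2(j-1)$. By \eqref{outside}, at least $j-1+|B|-|B'|$ blocks other than $R$ are missed, which is enough.

Let $i\ge3$. Since $V$ supplies $|B/B'|-1$ missed blocks, we need $i+j-2$ from $W$. At least
$$\frac{ij_1-1}2\ge(i+j_1-2)+\frac{j_1-3}2$$
blocks of $W$ have $a(T)\notin L''$. For $L''=0$ this is the bound on the size of $W$, and for $L''\ne0$ it follows from the minimality of $L_1$. If $L'=L_1$, all these blocks are missed. Otherwise $j\le j_1/3$, and at least $i+(j_1-3)/2\ge i+j-2$ of them have $a(T)\in L_1\setminus L''$.

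Lemma \ref{hall} now gives three disjoint families $I,J,W_1$. The blocks of $W_1$, placed before or after the first term of $R$, cover $L_1$ by Corollary \ref{cover}. So $(*)$ applies.
\end{proof}

\section{Proof of Theorem \ref{main}}

We need only the upper bounds. For part (i) we use the following consequence of Sections 3 and \ref{abelian}, whose notation we keep.

\begin{proposition}\label{concentration}
Let $G$ be a nilpotent metacyclic group with $|G'|$ odd and $e\ge\max\{3n_2,9f,27n_1\}$. If $S$ is product-one free and $|S|\ge e-1$, then some proper normal subgroup $H$ with $G/H$ cyclic misses at most $|G/H|-1$ terms of $S$.
\end{proposition}

\begin{proof}
Otherwise the image of $S$ in $G/G'$ is spread. By Lemma \ref{primitive}, it has at least $e-2f\ge7e/9\ge2n_2+3n_1$ primitive terms. By Proposition \ref{generating}, some subsequence $T$ has product in $G'$ and generates $G$ modulo $G'$. Take $T$ as long as possible. The remaining terms are product-one free modulo $G'$, so there are at most $n_1+n_2-2<10e/27$ of them. Hence $T$ has more than $11e/27>3f\ge3|G'|$ primitive terms. By Lemma \ref{full}, $T$ can be ordered with product $1$, a contradiction.
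\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
We use induction on $|G|$. If $G$ has a kernel of order $e$ or $f$, then $d^*(G)\ge e+f-2\ge d(G)$ by Lemma \ref{primitive}. Otherwise, by Lemma \ref{structure}(d), Proposition \ref{concentration} applies to a product-one free sequence of length $d(G)\ge e-1$. It gives
$$d(G)\le d(H)+|G/H|-1=d^*(H)+|G/H|-1\le d^*(G).$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $S$ be product-one free, and let $H=L\times B$ be a maximal box saturated by $S$. One exists, since the trivial box is saturated. Let $\overline S$ be the image in $G/H$ of the terms outside $H$. If $\overline S$ saturated a non-trivial box, then $S$ would saturate its preimage, because $S\cap H$ can correct any error in $H$.

Suppose that $\overline S$ has a product-one subsequence with a term $g\notin K$. After a cyclic shift, its product in $G$ has the form $wg\in H$. Choose disjoint $U_1,U_2$ in $S\cap H$ with $\pi(U_1)\pi(U_2)^g=(wg)^{-1}$. Then $w\,\pi(U_2)\,g\,\pi(U_1)=1$, a contradiction.

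Proposition \ref{alternative} therefore gives $|\overline S|\le n/|L|+m/|B|-2$. By \eqref{lower},
$$|S|\le d(L\times B)+\frac n{|L|}+\frac m{|B|}-2\le d(N\times B)+\frac m{|B|}-1 .$$
By Theorem \ref{olson}(a), the right side is the expression in \eqref{formula} with $b=|B|$. For every $B\le Z$ this expression is at most $d^*(G)$, since $d(N\times B)=d^*(N\times B)$ and $G/(N\times B)$ is cyclic.
\end{proof}

\begin{proof}[Proof of Corollary \ref{pgroups}]
A kernel of order $f$ would have a complement, generated by a lift of a generator of the quotient. So would a kernel $\langle g\rangle$ of order $e$: if $h$ generates the quotient, then $h^f=g^{if}$ for some $i$, and $(hg^{-i})^f=1$. So Lemma \ref{structure}(d) applies, and its proof gives $n_2<e$, $n_1<f$ and $e\ge p^2f$. In particular, $G^{e/p}$ is the subgroup of order $p$ of the cyclic group $G'$.

We use the following convexity remark. Among powers $z_i$ of $p$ with a given product and a given upper bound, $\sum(z_i-1)$ is largest when as many $z_i$ as possible attain the bound. Thus a series whose factors all have order at most $e/p$ contributes at most $e/p+pf-2<e-1$. Since $d^*(G)=d(G)\ge e-1$, every optimal series has a factor $G_i/G_{i-1}$ of order $e$.

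Let $g$ generate this factor. Then $g^{e/p}\notin G_{i-1}$, so $G_{i-1}\cap G'=1$ and $G_i$ is abelian. By Lemma \ref{structure}(b), $|G_i|\le|C_G(g)|=n_1n_2$. Hence $|G_{i-1}|<n_1$.

Now let $\langle y\rangle$ be a kernel. The elements of order less than $e$ form a subgroup that contains $y$ and $G^p$ but not $g$, so $G=\langle y\rangle\langle g\rangle$. The subgroups containing $g$ are the $M_j=\langle y^j\rangle\langle g\rangle$, of index $j\mid f$. Put $t=|\langle y\rangle:G'|$. As $\langle g\rangle$ is not a kernel, $t<f$. Therefore $G/G'\simeq C_t\times G/\langle y\rangle$, and $t=n_1$ because $|G/\langle y\rangle|>f$. So $[y^j,g]$ generates $\langle y^{n_1j}\rangle$. For $j\mid j'\mid f$, it follows that $M_{j'}\trianglelefteq M_j$ if and only if $j'/j\le n_1$, and the quotient is then cyclic.

Thus all other factors of an optimal series have order at most $n_1$, and their product is $f$. Also, there is a series with factors of orders $e,n_1,\dots,n_1,v$. The convexity remark gives the formula for $d(G)$. It is less than $e+f-2$ because $n_1<f$.

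A sequence as in (ii) is clearly product-one free. Conversely, let $S$ be product-one free of length $d(G)$, and take $H$ from Proposition \ref{concentration}. By \eqref{lower}, $|S\cap H|=d(H)$ and exactly $|G/H|-1$ terms lie outside $H$. These are product-one free modulo $H$, since otherwise a product of some of them would extend $S\cap H$. By Theorem \ref{olson}(c), they lie in one generating coset.

Some optimal series passes through $H$, and $|G/H|\le n_2<e$, so $H$ has exponent $e$. If $H$ is non-abelian, then $H^{e/p}=G^{e/p}\le H'$ and $|H|/e\le f/p\le e/27$. So Proposition \ref{concentration} applies to $H$ and $S\cap H$. We repeat the argument until we reach an abelian subgroup.
\end{proof}

For example, let $p$ be odd, let $u\ge2$, and let
$$G=\langle x,y\mid y^{p^{u+1}}=1,\ x^{p^{u+1}}=y^{p^u},\ yx=xy^{1+p}\rangle .$$
Here $e=p^{u+2}$, $f=p^u$, $n_1=p$ and $n_2=p^{u+1}$. The group is non-split, since $n_2<e$ and no cyclic subgroup of order $e$ contains $G'=\langle y^p\rangle$. So $d(G)=p^{u+2}-1+u(p-1)$, whereas the rank two formula would give $p^{u+2}+p^u-2$.

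\begin{proof}[Proof of Proposition \ref{sixtyfour}]
Take $15$ copies of $x$ and $3$ copies of $y$. Reducing modulo $\langle y\rangle$, we see that a product-one subsequence has either $0$ or $8$ copies of $x$. Its product is then $y^i$ with $1\le i\le3$, or $y^{4+i}$ with $|i|\le3$. Neither is $1$, so $d(G)\ge18$.

The group has exponent $16$, so $d^*(G)\ge18$ would require a kernel of order $4$ or $16$. There is none of order $4$, because $G/G'\simeq C_2\times C_8$. A kernel of order $16$ would contain $G'=\langle y^2\rangle$. But every element of order $16$ is of the form $x^iy^j$ with $i$ odd, and so does not commute with $y^2$. Hence $d^*(G)\le17$.
\end{proof}

\end{document}
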